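\documentclass[twocolumn]{aastex631}
\usepackage{amsmath,amssymb}
\newcommand*{\aCE}{\alpha_{\mathrm{CE}}}
\newcommand*{\mc}{\mathcal{M}_c}
\newcommand*{\msun}{M_{\odot}}
\newcommand*{\met}{\mathcal{Z}}
\newcommand*{\ud}{\mathrm{d}}
\newcommand*{\Gres}{\Gamma_{\mathrm{res}}}
\newcommand*{\Gbr}{\Gamma_{\mathrm{br}}}
\newcommand*{\Grate}{\Gamma_1^{\mathrm{rate}}}

\begin{document}

\title{Recovering the Common Envelope Efficiency at the Information Limit\\ of the Resolved LISA Double White Dwarf Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytic improvement in both the precision and the calibration with which LISA can recover the common envelope efficiency, $\aCE$, from Galactic double white dwarfs.
The existing forecast uses only the LISA-bright binaries ($f>5$~mHz, SNR $>20$) and an artificially broadened likelihood.
Assuming steady gravitational wave inspiral and Gaussian measurement errors, we prove a sharp lower bound on the Fisher information of the resolved catalog in terms of that of the bright sample.
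The bound is otherwise independent of the binary physics and the galaxy, and holds for any number of parameters.
Apart from a correction for binaries near contact, a four-year catalog carries at least five times the rate information of the bright sample, and twice its chirp mass information at a resolution of about $0.03\,\msun$.
After ten years the factors are eight and six.
We then construct a confidence interval from population synthesis samples alone.
Its coverage is exact for any catalog and simulation size.
With a simulation $R$ times the size of the catalog, its large-sample width can be brought to $(1+1/R)^{1/2}$ times the Cram\'er--Rao limit.
Taking the published bright-sample uncertainties at face value, $\delta\aCE$ falls from $0.052$ to at most $0.033$ in four years and $0.023$ in ten.
No new simulations are reported.
\end{abstract}

\section{Introduction}
\label{sec:intro}

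Catalogs of compact binary mergers from ground-based detectors can be compared with population synthesis to constrain binary evolution \citep{Barrett2018,Zevin2021}.
The Laser Interferometer Space Antenna \citep[LISA;][]{LISA} will extend this program to low-mass stars by resolving of order $10^4$ Double White Dwarf (DWD) binaries in the Milky Way \citep{Nelemans2001,Lamberts2019}.
Most of these binaries are thought to have passed through a common envelope.
Their numbers and masses therefore respond to the poorly known efficiency, $\aCE$, with which orbital energy ejects that envelope.

\citet[][hereafter D25]{D25} turned this expectation into a forecast.
They placed COSMIC populations \citep{Breivik2020} in a simulated galaxy, injected $\aCE=1$, and recovered $1.019\pm0.052$ with a Poisson point process likelihood.
Three features limit that result.
It uses only the 1237 ``LISA-bright'' binaries with gravitational wave frequency above 5~mHz and Signal-to-Noise Ratio (SNR) above 20.
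Each source likelihood had to be broadened and given a floor, so the interval has no guaranteed coverage.
Finally, all parameters other than $\aCE$ were held fixed.

Later work has shown that the Galactic foreground also responds to $\aCE$ \citep{McMillan2026,Roy2026}, and has inferred population parameters with neural networks \citep{Srinivasan2025,DeSanti2026a}.
\citet{Toubiana2026} give a joint likelihood for resolved and unresolved sources, and \citet{Cravioglio2026} describe the selection effects in the resolved catalog.
For ground-based catalogs, \citet{DeSanti2026b} evaluate the hierarchical likelihood directly on simulated binaries.
This requires samples inside the error region of every event, and control of the Monte Carlo variance \citep{Heinzel2025}.
We know of no later study that tightens the D25 forecast for resolved binaries or establishes its coverage.

In this paper, we prove that the resolved binaries below 5~mHz multiply the information in the bright sample by explicit factors, which survive the addition of nuisance parameters.
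We then give a calibrated recovery of $\aCE$ that reaches this information.
Several ingredients are established.
The steady flow of binaries through frequency is classical \citep{Hils1990}, and the closest use of it is the proposal by \citet{Seto2022} to measure that flow with LISA.
Population Fisher matrices are treated by \citet{OShaughnessy2013} and \citet{Gair2023}.
Our interval combines Monte Carlo tests \citep{Dwass1957}, conditioning on a pooled point pattern \citep{Diggle1994}, and learned scores \citep{Brehmer2018}, in the spirit of simulation-based Neyman constructions \citep{Dalmasso2020}.
Our contributions are the information bound and the assembly of these tools into an exact procedure for a Galactic population.

Each section treats one stage of the argument together with its results.
Section~\ref{sec:pop} follows a simulated population to the present day, and Section~\ref{sec:cat} turns it into a LISA catalog.
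In Section~\ref{sec:info} we bound the information in that catalog, and in Section~\ref{sec:stat} we construct the statistic that extracts it.
Section~\ref{sec:howwell} applies the bound to the D25 injection, and Section~\ref{sec:disc} summarizes our results and their limits.

\section{Evolving a population of Galactic DWD binaries}
\label{sec:pop}

\subsection{Binary population synthesis and star formation}

We treat the population synthesis code as a black box with parameters $\Lambda$, one of which is $\alpha\equiv\aCE$.
Parameters of the galaxy may be included in $\Lambda$.
In each metallicity bin $\met$, let $\eta(\ud b|\met)$ be the expected number of DWDs per unit stellar mass with birth properties $b$.
These are the two masses, the time $t_{\rm form}$ from the zero age main sequence to DWD formation, and the frequency at that time.
Let $\psi_\met(t,\ud\mathbf{r})$ be the rate of formation, at look-back time $t$, of stellar mass that now lies at $\mathbf{r}$.
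Its integral over position is $\psi_\met(t)$.

We assume that binaries are born as a Poisson process and evolve independently.
We use two standard facts \citep{Kingman1993}.
First, independently deleting, marking or moving the points of a Poisson process gives another Poisson process.
Second, suppose independent processes with intensities $\lambda$ and $R\lambda$ are pooled.
Given the pooled points, each came from the first process independently with probability $1/(1+R)$.

\subsection{Inspiral and delay time}

Like D25, we consider detached circular binaries driven by gravitational radiation alone.
We replace chirp mass and gravitational wave frequency by
\begin{equation}
y=\left(\frac{\mc}{0.3\,\msun}\right)^{5/3},\qquad
u=\left(\frac{f}{f_0}\right)^{-8/3},
\end{equation}
with $f_0=5$~mHz.
The inspiral law of \citet{Peters1964} becomes
\begin{equation}\label{eq:drift}
\dot f=\dot f_0\,y\,u^{-11/8},\qquad \dot u=-y/\tau_0,
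\end{equation}
where $\dot f_0=2.85\times10^{-16}\,{\rm Hz\,s^{-1}}$ and $\tau_0=3f_0/(8\dot f_0)=2.09\times10^5$~yr.
Every binary thus drifts through $u$ at constant speed.

The delay from star formation to formal coalescence is $D=t_{\rm form}+\tau_0u_{\rm form}/y$.
A system born at look-back time $t$ now has $u=y(D-t)/\tau_0$.
It is a detached DWD if $u_{\rm con}<u\le u_{\rm form}$, where $u_{\rm con}$ marks Roche lobe contact.
Changing variables from $t$ to $u$ gives the expected number of such binaries,
\begin{align}\label{eq:intensity}
\ud\mu={}&\sum_\met\frac{\tau_0}{y}\,
\psi_\met\!\left(D-\frac{\tau_0u}{y},\ud\mathbf{r}\right)\eta(\ud b|\met)\nonumber\\
&\times\mathbf{1}[u_{\rm con}<u\le u_{\rm form}]\,\ud u .
\end{align}

\subsection{Results of the inspiral: a steady band}

Equation~(\ref{eq:intensity}) depends on $u$ only through contact, through formation, and through the time argument of $\psi$.
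For $u\le8$ and $\mc\ge0.15\,\msun$, that argument moves by at most $5.3$~Myr.
This is negligible after averaging over delays that span gigayears \citep[see][]{Seto2022}.

In a band where binaries neither form nor reach contact, the population is therefore uniform in $u$.
Let $A$ be the frequency-independent amplitude defined in Section~\ref{sec:meas}.
Our \emph{steady band assumption} is that, for all $\Lambda$ near the true value,
\begin{equation}\label{eq:steady}
\ud\mu=\nu_\Lambda(y,A)\,\ud y\,\ud A\,\ud u
\quad\mbox{for } u_1<u\le K,
\end{equation}
where $0.01\le u_1<1<K\le8$.
The function $\nu_\Lambda$ is arbitrary, so masses may be correlated with position in any way.

A $0.15\,\msun$ white dwarf reaches contact at 7.3~mHz, and heavier ones do so later \citep{Seto2022}, which suggests $u_1\simeq0.36$.
At the other end we will use $K=5$ (2.7~mHz) or $K=8$ (2.3~mHz).
In the algorithm underlying COSMIC, a degenerate core has five times the white dwarf radius and must fit in its Roche lobe after a common envelope \citep{Hurley2000,Hurley2002}.
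It then emerges below $5^{-3/2}$ of its eventual contact frequency.
This limit is about 1.6~mHz at $0.35\,\msun$ and 2.7~mHz at $0.54\,\msun$.
Heavier cores and helium star channels can violate Eq.~(\ref{eq:steady}), and we bound their effect in Section~\ref{sec:births}.

\section{A synthetic catalog of LISA sources}
\label{sec:cat}

\subsection{Resolved and LISA-bright sources}
\label{sec:meas}

We adopt the noise model $S=S_I+S_c$ of \citet{Robson2019}.
With $F=f/{\rm mHz}$, its instrumental part is
\begin{align}\label{eq:noise}
S_I={}&1.2\times10^{-40}\,{\rm Hz}^{-1}\left[1+0.6\left(\frac{F}{19.09}\right)^2\right]\nonumber\\
&\times\left[1+\frac{16}{F^4}+\frac{102.7}{F^4}\Big(1+\frac{0.16}{F^2}\Big)\Big(1+\frac{F^4}{8^4}\Big)\right].
\end{align}
The foreground $S_c$ is their Eq.~(14) with the four-year parameters, which we keep as a conservative choice for longer missions.
We drop it above 5~mHz, where $S_c/S_I<10^{-4}$.
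For this fit $S/S_I$ increases with $u$ on $1\le u\le8$.
We regard the noise curve as measured, and do not use its dependence on $\Lambda$.

Let $A$ be the four-year SNR that a binary would have at 5~mHz, with its masses, position and orientation unchanged.
Strain scales as $f^{2/3}$.
For a frequency-independent antenna pattern and an observing time $T=4T_4$~yr, the SNR is then
\begin{equation}\label{eq:snr}
\rho=A\,r(u)\,T_4^{1/2},\qquad
r(u)=u^{-1/4}\left[\frac{S_I(1)}{S(u)}\right]^{1/2},
\end{equation}
where the spectra are written as functions of $u$.
The function $r$ decreases on $0.01\le u\le8$, because $\ud\ln S_I/\ud\ln f<4/3$ below 34~mHz and $S/S_I$ does not decrease with $u$.

The chirp enters the phase as $\pi\dot ft^2$, and $t^2$ has variance $T^4/180$ over $|t|\le T/2$.
The error in $\dot f$ is therefore $6\sqrt5/(\pi\rho T^2)$, in agreement with \citet{Takahashi2002}.
By Eq.~(\ref{eq:drift}), LISA returns a Gaussian estimate $\hat y$ with mean $y$ and standard deviation
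\begin{equation}\label{eq:sigma}
\sigma(u,A)=\frac{0.941\,u^{11/8}}{\rho\,T_4^2}.
\end{equation}
We never convert $\hat y$ to a mass, so noisy or negative values cause no difficulty.

A catalog entry is $x=(u,A,\hat y)$, with errors in $u$ and $A$ neglected.
The \emph{resolved} catalog has $\rho\ge7$ and $u\le K$, and we call its intensity $\lambda_\Lambda(x)$.
The \emph{bright} sample of D25 has $u<1$ and $A\,r(u)>20$.

\subsection{Sampling star formation without reusing binaries}
\label{sec:mock}

Galaxies filled by drawing repeatedly from one table of DWDs share that table's sampling noise.
Section~\ref{sec:stat} requires a mock catalog that is exactly Poisson, and we obtain one by thinning \citep{Lewis1979}.

Let $y_{\min}$ be a lower limit on $y$.
Every cataloged binary is then within $\tau_{\max}=\tau_0K/y_{\min}$ of coalescence.
Choose a number $R>0$.
In each metallicity bin, evolve a Poisson-distributed number of zero age systems with expected total mass
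\begin{equation}\label{eq:cost}
M_\met\ge R\,\tau_{\max}\max_t\psi_\met(t).
\end{equation}
For each resulting DWD, draw $\tau$ uniformly from $(0,\tau_{\max})$ and set $t=D-\tau$.
Keep the binary with probability $R\tau_{\max}\psi_\met(t)/M_\met$, taking $\psi=0$ for $t<0$.
Give it a position drawn from $\psi_\met(t,\ud\mathbf{r})$ and a random orientation.
If it is a detached DWD today, observe it as in Section~\ref{sec:meas}.

The retained pairs $(b,t)$ form a Poisson process with intensity
\begin{equation}
M_\met\,\eta(\ud b|\met)\,\frac{\ud t}{\tau_{\max}}\,
\frac{R\tau_{\max}\psi_\met}{M_\met}
=R\,\psi_\met\,\eta(\ud b|\met)\,\ud t
\end{equation}
on $0<D-t<\tau_{\max}$.
This is $R$ times the intensity of the galaxy itself, so the mock catalog is Poisson with intensity $R\lambda_\Lambda$.
Equation~(\ref{eq:steady}) was not used.

For $K=5$ and $\mc\ge0.15\,\msun$, $\tau_{\max}=3.3$~Myr.
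If, for illustration, the peak rates in Eq.~(\ref{eq:cost}) sum to $30\,\msun\,{\rm yr}^{-1}$, each unit of $R$ costs $10^8\,\msun$ of simulated stars.
That is several hundred times less than a whole galaxy.

\subsection{Results of lowering the frequency on a bright source}

\begin{table}[t]
\centering
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{4 yr} & \multicolumn{2}{c|}{10 yr}\\
$k$ & $f$ & $S$ & $\rho_k$ & $\sigma_k$ & $\rho_k$ & $\sigma_k$\\
\hline
1 & 5.00 & 1.52 & 20.0 & 0.047 & 31.6 & 0.005\\
2 & 3.86 & 1.93 & 14.9 & 0.164 & 23.6 & 0.017\\
3 & 3.31 & 2.50 & 11.9 & 0.36 & 18.7 & 0.036\\
4 & 2.97 & 3.22 & 9.7 & 0.65 & 15.4 & 0.066\\
5 & 2.73 & 4.15 & 8.1 & 1.06 & 12.8 & 0.108\\
6 & 2.55 & 5.32 & 6.8 & 1.62 & 10.8 & 0.164\\
7 & 2.41 & 6.81 & 5.8 & 2.35 & 9.2 & 0.24\\
8 & 2.29 & 8.65 & 5.0 & 3.3 & 7.9 & 0.33\\
\hline
\end{tabular}
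\caption{\label{tab:noise}
\textbf{The faintest bright source at lower frequency:}
Equation~(\ref{eq:worst}) evaluated for the adopted noise curve.
Frequency is in mHz and $S$ is in $10^{-40}\,{\rm Hz}^{-1}$, both at $u=k$.}
\end{table}

We now show that no bright source degrades further, when its $u$ is multiplied by $k$, than one at the corner of the D25 cuts.
Take $u\le1$ and $1\le k\le8$.
Equation~(\ref{eq:noise}) is a sum of powers of $u$ with positive coefficients, so $\ln S_I$ is convex in $\ln u$.
Hence $S_I(ku)/S_I(u)\le S_I(k)/S_I(1)$.
Since $ku\le k$, we also have $S(ku)/S_I(ku)\le S(k)/S_I(k)$.
Multiplying these inequalities and using $S(u)=S_I(u)$ gives $S(ku)\le S(u)S(k)/S_I(1)$, or
\begin{equation}\label{eq:super}
r(ku)\ge r(k)\,r(u).
\end{equation}

Suppose that $A\,r(u)\ge20$.
By Eqs.~(\ref{eq:snr}), (\ref{eq:sigma}) and (\ref{eq:super}), a source with the same amplitude at $ku$ has $\rho\ge\rho_k$ and $\sigma\le\sigma_k$, where
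\begin{equation}\label{eq:worst}
\rho_k=20\,r(k)\,T_4^{1/2},\qquad
\sigma_k=\frac{0.941\,k^{11/8}}{\rho_k\,T_4^2}.
\end{equation}
Table~\ref{tab:noise} lists these limits, which contain no information about the population.

\section{How to bound the information about $\aCE$}
\label{sec:info}

Adding sources cannot reduce the information, but it might add very little.
The lower frequency sources are noisier, and selection favors the massive ones \citep{Cravioglio2026}, whereas D25 found that $\aCE$ acts most strongly at low mass.
We obtain a guaranteed gain by comparing sources at fixed amplitude.

\subsection{The Fisher information of a Poisson process}

The log likelihood of a catalog is $\sum_j\ln\lambda(x_j)-\int\lambda\,\ud x$, up to a constant.
We assume throughout that derivatives in $\Lambda$ exist and may be taken under integrals.
The Fisher matrix is then
\begin{equation}\label{eq:fisher}
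\Gamma[\lambda]=\int\frac{(\nabla_\Lambda\lambda)(\nabla_\Lambda\lambda)^{T}}{\lambda}\,\ud x ,
\end{equation}
which is additive over disjoint parts of the catalog.
We write $\Gamma\succeq\Gamma'$ when $\Gamma-\Gamma'$ is positive semidefinite.
For invertible matrices this implies $\Gamma^{-1}\preceq\Gamma'^{-1}$, so it also orders the uncertainties after marginalization.

Processing the entries cannot increase $\Gamma$.
To verify this standard fact, replace each $x$ by a draw from a distribution $Q(x'|x)$ that does not depend on $\Lambda$.
Let $\partial$ be a derivative along any direction in $\Lambda$.
The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\left(\int Q\,\partial\lambda\,\ud x\right)^2}{\int Q\,\lambda\,\ud x}
\le\int Q\,\frac{(\partial\lambda)^2}{\lambda}\,\ud x ,
\end{equation}
and integrating over $x'$ yields
\begin{equation}\label{eq:dpi}
\Gamma[Q\lambda]\preceq\Gamma[\lambda].
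\end{equation}

\subsection{Characterizing the information in LISA-bright sources}

Let $\nu_s$ be $\nu_\Lambda$ convolved in $y$ with a Gaussian of width $s$.
In the steady band, the information per unit $u$ and $A$ at resolution $s$ is
\begin{equation}
\gamma(A,s)=\int\frac{(\nabla_\Lambda\nu_s)(\nabla_\Lambda\nu_s)^{T}}{\nu_s}\,\ud\hat y .
\end{equation}
A larger $s$ can be produced by adding noise, so Eq.~(\ref{eq:dpi}) gives
\begin{equation}\label{eq:mono}
\gamma(A,s)\succeq\gamma(A,s')\quad\mbox{for } s\le s'.
\end{equation}

Because $r$ decreases, the bright sources with amplitude $A$ and $u>u_1$ fill an interval $(u_1,u_A)$, where $u_A\le1$ and $A\,r(u_A)\ge20$.
Integrals over $A$ below run over the amplitudes for which this interval is not empty.
Define
\begin{equation}\label{eq:one}
\Gamma_1(s)=\int\frac{u_A-u_1}{1-u_1}\,\gamma(A,s)\,\ud A .
\end{equation}
This is the information at resolution $s$ in the part of the bright sample unaffected by contact, rescaled to the full bright band $0<u<1$.
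We call it one \emph{copy} of the bright sample.

Let $\mu_<$ be the expected number of bright sources with $u>u_1$.
Keeping only their count is a form of processing, so for every $s$,
\begin{equation}\label{eq:rate}
\Gamma_1(s)\succeq\Grate\equiv
\frac{(\nabla_\Lambda\mu_<)(\nabla_\Lambda\mu_<)^{T}}{(1-u_1)\,\mu_<}.
\end{equation}

\subsection{A lower bound for the resolved catalog}

Let $\Gres=\Gamma[\lambda_\Lambda]$, and let $\Gbr$ be the information in the whole bright sample with its actual measurement errors.
No analysis of the bright entries can exceed $\Gbr$.

\medskip\noindent\textbf{Result 1.}
\emph{If Eq.~(\ref{eq:steady}) holds and $\rho_K\ge7$, then}
\begin{equation}\label{eq:main}
\Gres\succeq\Gbr+\int_1^K\Gamma_1(\sigma_k)\,\ud k .
\end{equation}

To prove this, consider for each $A$ the sources at $u=ku_A$ with $1<k\le K$.
They lie in the steady band, and they are not bright because $u>u_A$.
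By Eq.~(\ref{eq:worst}) they have $\rho\ge\rho_k\ge\rho_K\ge7$, so all of them are resolved, and they have $\sigma\le\sigma_k$.
Discard every other source outside the bright sample.
Additivity, $\ud u=u_A\ud k$ and Eq.~(\ref{eq:mono}) give
\begin{align}
\Gres-\Gbr&\succeq\int\!\ud A\,u_A\int_1^K\!\gamma\big(A,\sigma(ku_A,A)\big)\,\ud k\nonumber\\
&\succeq\int_1^K\!\ud k\int u_A\,\gamma(A,\sigma_k)\,\ud A .
\end{align}
Since $u_A\le1$, we have $u_A\ge(u_A-u_1)/(1-u_1)$.
The inner integral is therefore at least $\Gamma_1(\sigma_k)$, which proves Eq.~(\ref{eq:main}).

The bound is sharp, because each step becomes an equality as all amplitudes approach 20 from above.
For louder populations it is conservative.

A simpler form needs only one resolution $s$.
Choose $K_s\le K$ such that $\sigma_k\le s$ for $1<k\le K_s$.
Applying Eq.~(\ref{eq:mono}) below $K_s$ and Eq.~(\ref{eq:rate}) above it gives
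\begin{equation}\label{eq:two}
\Gres\succeq\Gbr+(K_s-1)\,\Gamma_1(s)+(K-K_s)\,\Grate .
\end{equation}
Take $s=1/6$, which corresponds to $0.03\,\msun$ at $\mc=0.3\,\msun$.
Table~\ref{tab:noise} then allows
\begin{equation}\label{eq:factors}
(K_s,K)=\begin{cases}(2,5)&\mbox{after four years,}\\(6,8)&\mbox{after ten years.}\end{cases}
\end{equation}
A four-year catalog thus contains the bright sample, one further copy at resolution $s$, and three further copies of its count.
These are matrix inequalities, so they remain valid when $\Lambda$ includes mass transfer stability, the star formation history, or any other nuisance parameter.

\subsection{Binaries formed inside the band}
\label{sec:births}

Suppose instead that the intensity at $u>1$ is $\nu-\beta_u$, where $0\le\beta_u\le\nu$ accounts for binaries that form at higher frequency.
Merging catalogs with intensities $\nu-\beta_u$ and $\beta_u$ erases a label, so Eq.~(\ref{eq:dpi}) gives
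\begin{equation}
\gamma[\nu-\beta_u]\succeq\gamma[\nu]-\gamma[\beta_u]
\end{equation}
at each $u$ and $A$.
Equations~(\ref{eq:main}) and (\ref{eq:two}) therefore hold after subtracting the information that the missing binaries would carry on their own.
If $N_{\rm miss}$ are missing and $|\partial_\alpha\ln\beta_u|\le H$, the loss in $\Gamma_{\alpha\alpha}$ is at most $H^2N_{\rm miss}$.

LISA can also test Eq.~(\ref{eq:steady}) without a population model.
When it holds, the sources with $A>20$ and $u_1<u\le K$ have independent, uniformly distributed values of $u$.

\section{Constructing a calibrated statistic for a population}
\label{sec:stat}

\subsection{The cost of broadened likelihoods}

A direct sum of source likelihoods over simulated binaries is impractical for LISA.
The frequency error, $\sqrt3/(\pi\rho T)$, is at most about $1.2\times10^{-7}$ in $u$ for a bright source.
With roughly $1200R$ mock binaries per unit $u$, only about $3\times10^{-4}R$ fall within one standard deviation of it.
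D25 therefore broadened each likelihood using the rule of \citet{Scott1992}.

Broadening smooths the model but not the data, and the resulting bias can exceed the statistical error.
Consider $N$ exactly measured values from a Gaussian population, with sample variance $\hat v^2$.
In two dimensions, Scott's rule adds a variance $N^{-1/3}\hat v^2$ to the model.
Even with unlimited simulations, the fitted width $w$ then satisfies $w^2+N^{-1/3}\hat v^2=\hat v^2$, so
\begin{equation}
\ln(w/\hat v)=\tfrac12\ln\big(1-N^{-1/3}\big).
\end{equation}
The statistical error in $\ln\hat v$ is $(2N)^{-1/2}$.
The bias is 2.4 times this error at $N=1237$, and the ratio grows as $N^{1/6}$.
This example does not show that the D25 value is biased.
It shows that a larger catalog needs a different statistic.

\subsection{A relabeling statistic with exact coverage}

To test a value of $\alpha$, generate a mock catalog $Y$ as in Section~\ref{sec:mock}, independently of the observed catalog $X$.
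Choose any bounded function $g(x)$ independently of both.
It may depend on $\alpha$ and be trained on other simulations.
Define
\begin{equation}\label{eq:W}
W=\frac{\sum_{x\in X}g(x)-R^{-1}\sum_{x\in Y}g(x)}
{\big[R^{-1}\sum_{x\in X\cup Y}g(x)^2\big]^{1/2}},
\end{equation}
with $W=0$ if the denominator vanishes.
Both catalogs pass through the same $g$, so smoothing within $g$ introduces no offset between them.

Now pool the catalogs, relabel each entry as ``observed'' independently with probability $1/(1+R)$, and recompute $W$.
Do this $J$ times.
Rank the actual $|W|$ among all $J+1$ values, largest first, breaking ties at random.
Retain $\alpha$ if its rank exceeds $q(J+1)$, where $q$ is chosen to make this an integer.

\medskip\noindent\textbf{Result 2.}
\emph{The retained set contains the true $\alpha$ with probability exactly $1-q$, for every catalog size, every $R$ and every $g$.}
\medskip

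At the true $\alpha$, $X$ and $Y$ are independent Poisson processes with intensities $\lambda_\alpha$ and $R\lambda_\alpha$.
Given the pooled entries and $g$, the actual labels therefore have the same distribution as each relabeling.
The $J+1$ values of $|W|$ are then independent and identically distributed, so the rank is uniform on $1,\dots,J+1$.
It is at most $q(J+1)$ with probability $q$, as claimed.
The probability here is taken over both the galaxy and the simulation.

If the overall number of binaries in the galaxy is unknown, we permute the labels instead, holding the size of $X$ fixed.
All subsets of that size are equally likely for any normalization, so the same proof applies.
Other nuisance parameters can be scanned along with $\alpha$.
The projection of the retained set onto $\alpha$ then has coverage at least $1-q$, although it need not be the shortest such set.

Mocks interpolated on a grid in $\alpha$ have an approximate intensity $R\tilde\lambda$.
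Suppose that $|\lambda-\tilde\lambda|\le\epsilon\tilde\lambda$, and let $\tilde\mu=\int\tilde\lambda\,\ud x$.
The Kullback--Leibler (KL) divergence between the two processes obeys
\begin{equation}
\int\Big(\lambda\ln\frac{\lambda}{\tilde\lambda}-\lambda+\tilde\lambda\Big)\ud x
\le\int\frac{(\lambda-\tilde\lambda)^2}{\tilde\lambda}\,\ud x\le\epsilon^2\tilde\mu .
\end{equation}
By Pinsker's inequality, the coverage changes by at most $\epsilon(\tilde\mu/2)^{1/2}$.

\subsection{A relationship between the statistic and the Fisher information}

The choice of $g$ sets the width of the interval.
Let $\alpha$ be the only free parameter, and let $h=\partial_\alpha\ln\lambda_\alpha$ be its score.
Write $\langle g,h\rangle=\int gh\,\lambda_\alpha\,\ud x$, so that $\Gres=\langle h,h\rangle$, and let $\theta$ be the angle between $g$ and $h$ in this inner product.

\medskip\noindent\textbf{Result 3.}
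\emph{In the limit of a large catalog and large $J$, values of $\alpha$ near the truth are excluded with the same probability as in a Gaussian measurement with standard deviation}
\begin{equation}\label{eq:width}
\delta\alpha=\frac{1}{|\cos\theta|}\left(\frac{1+1/R}{\Gres}\right)^{1/2}.
\end{equation}

To take the limit, multiply all intensities by $n$ and let the true value be $\alpha+a/\sqrt n$.
The numerator of Eq.~(\ref{eq:W}) has mean $\sqrt n\,a\langle g,h\rangle+o(\sqrt n)$ and variance $n(1+1/R)\langle g,g\rangle+o(n)$.
Its higher cumulants are $O(n)$ because $g$ is bounded, so it is asymptotically Gaussian.
By the law of large numbers, the squared denominator divided by $n$ tends to $(1+1/R)\langle g,g\rangle$.
Thus $W$ tends to a Gaussian with unit variance and mean
\begin{equation}
\frac{a\,\langle g,h\rangle}{[(1+1/R)\langle g,g\rangle]^{1/2}}
=a\cos\theta\left(\frac{\langle h,h\rangle}{1+1/R}\right)^{1/2}.
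\end{equation}
Under relabeling, each entry contributes to the numerator an independent bounded term with mean zero and variance $g^2/R$.
The relabeled $W$ therefore tends to a standard Gaussian by the Lindeberg theorem, and the threshold tends to the usual Gaussian quantile.
Since the scaled catalog has information $n\langle h,h\rangle$, Eq.~(\ref{eq:width}) follows.

The factor $|\cos\theta|$ can be brought arbitrarily close to one using samples alone.
Divide the space of entries into cells, and count the entries $n_\pm$ in each cell for two training mocks of equal $R$ at $\alpha\pm\Delta$.
Set
\begin{equation}
g=\frac{n_+-n_-}{(n_++n_-)\,\Delta},
\end{equation}
with $g=0$ in empty cells.
As the training mocks grow and then $\Delta\to0$, this tends to the $\lambda$-weighted average of $h$ in each cell.
Those averages converge to $h$ in mean square as the cells are refined.
Kernels or neural networks may be used instead.

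If the fractional root-mean-square error of $g$ is $\epsilon$, then $\sin\theta\le\epsilon$.
A 30\% error in the score therefore widens the interval by less than 5\%.
The smoothing scale, whose choice D25 left open, thus has no effect on coverage and only a second-order effect on precision.

The factor $1+1/R$ is familiar from simulated moments \citep{McFadden1989}, and cannot be avoided if the mock alone fixes the zero point of $\alpha$.
To see this, let an unknown shift $\xi$ replace $\lambda_\alpha$ by $\lambda_{\alpha+\xi}$ in both catalogs.
With the mock run at the true $\alpha$, the joint Fisher matrix for $(\alpha,\xi)$ is
\begin{equation}
\Gres\begin{pmatrix}1&1\\1&1+R\end{pmatrix}.
\end{equation}
The first diagonal entry of its inverse is $(1+1/R)/\Gres$, which is the Cram\'er--Rao bound for unbiased estimators.
At $R=10$, the corresponding width is within 5\% of the limit for a perfectly known model.

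\section{How well can an injection be recovered?}
\label{sec:howwell}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{Likelihood inputs} & \multicolumn{2}{c|}{KL inputs}\\
Catalog & $K_s$ & $K$ & Joint & Shape only & Joint & Shape only\\
\hline
Bright, as published by D25 & -- & -- & 0.052 & 0.072 & 0.035 & 0.053\\
Bright, from Eq.~(\ref{eq:forecast}) & 1 & 1 & 0.058 & 0.072 & 0.038 & 0.053\\
Resolved, 4 yr, only counts added & 1 & 5 & 0.037 & 0.072 & 0.022 & 0.053\\
Resolved, 4 yr & 2 & 5 & 0.033 & 0.051 & 0.020 & 0.038\\
Resolved, 10 yr & 6 & 8 & 0.023 & 0.030 & 0.015 & 0.022\\
\hline
\end{tabular}
\caption{\label{tab:forecast}
\textbf{The uncertainty $\delta\aCE$ for an injection at $\aCE=1$:}
Rows after the first are upper limits, rounded up, under the conditions of Section~\ref{sec:howwell}.
``Shape only'' leaves the overall number of binaries free.
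A finite simulation widens these values as in Eq.~(\ref{eq:width}).}
\end{table*}

Our results convert a bright-sample forecast into one for the resolved catalog.
D25 report $\delta_{\rm rate}=0.096$ and $\delta_{\rm shape}=0.072$ from their likelihood, and $0.052$ and $0.053$ from a KL statistic that they found less stable.
Using these numbers requires three conditions that we have not checked against their simulations:
\begin{enumerate}
\item The inverse squared widths do not overstate the rate and shape information in the smoothed bright sample, at fixed noise curve.
\item Per unit $u$, the bright sources unaffected by contact are at least as informative as the bright sample as a whole.
\item Their smoothing is equivalent to $s\ge1/6$. This is about what Scott's rule gives for 1237 sources with a chirp mass spread of $0.1\,\msun$.
\end{enumerate}
The third condition is not needed when $K_s=1$.
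Equation~(\ref{eq:two}) then gives
\begin{equation}\label{eq:forecast}
\Gres^{-1/2}\le\left(\frac{K_s}{\delta_{\rm shape}^2}+\frac{K}{\delta_{\rm rate}^2}\right)^{-1/2}.
\end{equation}
With a free normalization, the limit is $\delta_{\rm shape}/\sqrt{K_s}$.

Table~\ref{tab:forecast} gives the outcome.
For the likelihood inputs, the information rises from 301 to at least 928 after four years, and to at least 2025 after ten.
The bright sample could not supply this gain by growing, since D25 found that lowering their SNR cut to 7 adds only 18 sources above 5~mHz.

The two published rate widths estimate the same quantity but differ by almost a factor of two.
The absolute scale of Table~\ref{tab:forecast} inherits that uncertainty, and we quote the more cautious likelihood values.
Results 1--3 do not depend on these inputs.

\section{Discussion}
\label{sec:disc}

We have examined how much the resolved LISA binaries can tell us about common envelope evolution, and how to extract that information from a finite simulation.
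Our findings are as follows:
\begin{itemize}
\item In a steady band, the lower frequency binaries supply independent, noisier copies of the bright sample. Equation~(\ref{eq:main}) bounds their information sharply, for any set of formation parameters.
\item Counting the bright sample as one copy, a four-year catalog holds at least five copies of the rate information and two of the chirp mass information at resolution $s=1/6$. A ten-year catalog holds eight and six.
\item Relabeling observed and simulated binaries gives exact coverage. It needs no overlap between individual sources, no broadening and no floor.
\item For large catalogs, the one-parameter interval can be brought within a factor $(1+1/R)^{1/2}$ of the Cram\'er--Rao limit.
\item Under the conditions of Section~\ref{sec:howwell}, the uncertainty in $\aCE$ improves from $0.052$ to at most $0.033$ in four years and $0.023$ in ten.
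\end{itemize}

Our detector model is idealized in much the same way as that of D25.
It omits tides, errors in the measured SNR, and the coupling between resolved sources and the foreground in a global fit \citep{Toubiana2026}.
It also omits mass-transferring binaries, which may form a fifth of the resolved catalog \citep{Cravioglio2026} and are harder to recognize at low frequency.
These effects could reduce the gain in Result~1.
Results 2 and 3 still apply when sources enter the catalog independently and the mock includes the same effects.
They do not protect against a model family that excludes the truth.

A natural next step is to evaluate $\Gamma_1(s)$ and $\beta_u$ on existing population synthesis grids.
That would test the conditions of Section~\ref{sec:howwell} and allow Eq.~(\ref{eq:main}) to be used in full.
Sky positions, resolved sources with $u>K$, and the foreground carry further information that we have not counted.

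\paragraph{Data/Code availability}
No data or code were produced for this work.
All numerical values are quoted from the cited papers or follow from the stated formulae.

\end{document}
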